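\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title{The Pfaffian boundary\\and limits of Pfaffian cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 2016, H\"uttenhain and Lairez proved that the boundary of the orbit
of the $3\times3$ determinant has two irreducible components. We solve
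the corresponding problem for the $6\times6$ Pfaffian, a cubic in
fifteen variables. Its boundary has exactly three components. Each is
the orbit closure of an explicit cubic and has dimension $189$.

More generally, we determine the limits of Pfaffian cubics in any
number of variables. Such a limit is a Pfaffian, a degeneration of the
trilinear form $u^TMv$ with $M$ of size three, or a degeneration of the
universal quadric through a conic in $\mathbb P^4$. If its singular
locus has codimension at least six, it is a Pfaffian or vanishes on two
transverse linear spaces of codimension three. This extends a theorem
of Auel on smooth cubic fourfolds to all dimensions.

The proof reduces every degeneration to one centered at a semistable
matrix with zero Pfaffian. That matrix has a kernel vector with linear
entries, which leads to two normal forms. We compute all leading
coefficients at both. No computer calculation is used.
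\end{abstract}

\section{Introduction}\label{sec:intro}

The Pfaffian of a skew-symmetric $6\times6$ matrix $A=(a_{ij})$ is the
cubic
\[
 \Pf A=\frac1{48}\sum_{\sigma\in S_6}\operatorname{sgn}(\sigma)\,
 a_{\sigma(1)\sigma(2)}a_{\sigma(3)\sigma(4)}a_{\sigma(5)\sigma(6)}.
\]
Its square is $\det A$. A cubic form on a complex vector space $V$ is
\emph{Pfaffian} if it equals $\Pf A$ for a skew-symmetric $6\times6$
matrix $A$ of linear forms on $V$. Let $\cP(V)\subset\Sym^3V^*$ be the
set of these cubics. It need not be closed, and the subject of this
paper is its closure.

The universal case is $\dim V=15$. Then $\overline{\cP(V)}$ is the
closure of the orbit $\Orb=\GL_{15}\cdot\Pf$, and the \emph{Pfaffian
boundary} is
\[
 \partial\Orb=\overline\Orb\setminus\Orb.
\]
Orbit closures of this kind are the objects of geometric complexity
theory~\cite{MS01}, where the boundary accounts for the difference
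between exact and approximate representations. Finding its components
is a standard problem; see~\cite[Section~6.7]{Lan}. Landsberg, Manivel,
and Ressayre~\cite{LMR} constructed a component for each determinant
of odd size. H\"uttenhain and Lairez~\cite{HL16} obtained the complete
list for the $3\times3$ determinant, which is a linear section of $\Pf$.

Pfaffian cubics have also been studied one dimension at a time. Every
smooth cubic threefold is Pfaffian~\cite{Bea}, so
$\overline{\cP(V)}$ is the whole space when $\dim V\le5$. For
$\dim V=6$, the smooth members of $\overline{\cP(V)}$ form Hassett's
divisor $\mathcal C_{14}$~\cite{Has}. Bolognesi, Russo, and
Staglian\`o~\cite{BRS} studied its non-Pfaffian members, and
Auel~\cite{Auel} proved that each of them contains two disjoint
planes. Auel's proof uses the Brill--Noether theory of the associated
K3 surfaces, and is specific to smooth fourfolds.

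On the side of matrices, Manivel and Mezzetti~\cite{MM} classified the
planes of skew-symmetric $6\times6$ matrices of constant rank four.
Comaschi~\cite{Com} classified the stable linear systems of generic
rank four. The work closest to ours is that of B\"ohning, von Bothmer,
and Buhr~\cite{BBB}. They describe the closure of the graph of the
Pfaffian map on semistable matrices in five variables, in order to
compactify the Pfaffian representations of cubic threefolds. In five
variables every cubic is a limit. To our knowledge, the components of
$\partial\Orb$ and the limits in an arbitrary number of variables had
not been determined.

\subsection{Our contributions}

We define three cubics in fifteen variables. Let $P_0$ be the
restriction of $\Pf$ to the hyperplane $a_{12}+a_{34}+a_{56}=0$, with
one unused variable added. Let
\begin{equation}\label{eq:P1}
 P_1=u^TMv=\sum_{i,j=1}^3u_im_{ij}v_j.
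\end{equation}
Finally, let
\begin{equation}\label{eq:P2}
 P_2=x_1\sum_{i=1}^5x_iy_i+x_2\sum_{i=2}^5x_iy_{i+4}
     +(x_3x_4-x_5^2)\,y_{10}.
\end{equation}
Thus $P_2=\sum_{i=1}^{10}y_iq_i(x)$, where $q_1,\ldots,q_{10}$ is a
basis of the quadrics on $\mathbb P^4$ vanishing on the conic
\begin{equation}\label{eq:conic}
 x_1=x_2=x_3x_4-x_5^2=0.
\end{equation}

\begin{theorem}\label{thm:components}
The Pfaffian boundary $\partial\Orb$ has exactly three irreducible
components. They are the $\GL_{15}$-orbit closures of $P_0$, $P_1$,
and $P_2$, and each has dimension $189$.
\end{theorem}

We deduce this from a statement that holds in every number of
variables. For $i=1,2$, let $\cB_i(V)$ be the closure of the set of
cubics obtained by substituting linear forms on $V$ for the variables
of $P_i$.

\begin{theorem}\label{thm:closure}
For every finite-dimensional complex vector space $V$,
\[
 \overline{\cP(V)}=\cP(V)\cup\cB_1(V)\cup\cB_2(V).
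\]
\end{theorem}

The first set on the right consists of actual Pfaffians. For cubics
with few singularities, no closure is needed at all. Write
$\Sing F\subset V$ for the common zero set of the partial derivatives
of $F$.

\begin{theorem}\label{thm:mild}
Let $F\in\overline{\cP(V)}$, and suppose that $\Sing F$ has
codimension at least six in $V$. Then $F$ is Pfaffian, or $F=u^TMv$
for a matrix $M$ of linear forms and six independent linear forms
$u_1,u_2,u_3,v_1,v_2,v_3$.
\end{theorem}

When $\dim V=6$ this is Auel's theorem, for which we obtain a proof
without Hodge theory.

The use of semistable matrices to enumerate degenerations is due to
H\"uttenhain and Lairez~\cite{HL16}. The singular matrices that occur
here are known~\cite{Com,BBB,HuL}, and we do not claim their
classification as new. We give a short proof of it in the form we
need. Our results concern size six only.

\subsection{Organization of the paper}

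Section~\ref{sec:overview} explains the argument on the degeneration
that produces $P_1$. Section~\ref{sec:forms} constructs the two
singular matrices and their leading coefficients.
Section~\ref{sec:classification} classifies semistable matrices with
zero Pfaffian. Section~\ref{sec:leading} computes all limits and proves
Theorems~\ref{thm:closure} and~\ref{thm:mild}.
Section~\ref{sec:count} proves Theorem~\ref{thm:components}, and
Section~\ref{sec:questions} lists some remaining problems.

\section{Proof overview}\label{sec:overview}

For columns $u,v$ of length three and a $3\times3$ matrix $M$, put
\[
 [u]=\begin{pmatrix}0&u_3&-u_2\\-u_3&0&u_1\\u_2&-u_1&0\end{pmatrix},
 \qquad
 A(u,v,M)=\begin{pmatrix}[u]&M\\-M^T&[v]\end{pmatrix}.
\]
Every skew-symmetric $6\times6$ matrix has this form, and
\begin{equation}\label{eq:pf}
 \Pf A(u,v,M)=u^TMv-\det M.
\end{equation}
In particular,
\begin{equation}\label{eq:limit1}
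 \Pf A(u,v,tM)=t\,u^TMv-t^3\det M.
\end{equation}
So $P_1$ is the leading coefficient of a family of Pfaffians. The
family is centered at $A(u,v,0)$, whose Pfaffian is identically zero.

Every limit is the leading coefficient of $\Pf A(t)$ for some family
$A(t)$. A congruence depending on $t$ changes this coefficient only by
a scalar, and lets us assume that $A(0)$ is semistable. If
$\Pf A(0)\ne0$, the limit is a Pfaffian. Otherwise we find a nonzero
vector of linear forms in the kernel of $A(0)$. Polarizing this
relation gives an alternating three-form on $\C^6$. It reduces the
center to $A(u,v,0)$ or to one further matrix, associated with the
conic~\eqref{eq:conic}.

At the conic matrix, a first-order calculation finds all limits. The
same is true at $A(u,v,0)$ when the spans of the $u_i$ and of the $v_j$
meet in dimension at most one. When they meet in dimension two or
three, the products $u_iv_j$ become dependent, and higher-order terms
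can contribute to the limit. We treat all four cases together. After a
change of coordinates, $M(t)$ is the sum of a skew-symmetric matrix,
whose determinant is zero, and a matrix whose contribution to $u^TMv$
cannot cancel. The term $\det M$ in~\eqref{eq:pf} then has strictly
higher order than $u^TMv$, so the limit lies in $\cB_1(V)$.

\section{Two singular matrices}\label{sec:forms}

Let $E=\C^6$, with basis $E_1,\ldots,E_6$ and dual basis
$e_1,\ldots,e_6$. We write $e_{ij}=e_i\wedge e_j$ and
$e_{ijk}=e_i\wedge e_j\wedge e_k$. We identify a skew-symmetric matrix
of linear forms with $\sum_{i<j}a_{ij}e_{ij}$, an element of
\[
 \mathcal A=\Lambda^2E^*\otimes V^*.
\]
The group $\GL_6$ acts by congruence, with
$\Pf(g^TAg)=\det g\,\Pf A$. The group $\GL(V)$ acts by changes of
variables. We call $A$ \emph{singular} if $\Pf A=0$.

A \emph{split matrix} is a matrix $A(u,v,0)$ in which $u_1,u_2,u_3$ are
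independent linear forms, and so are $v_1,v_2,v_3$. The two spans may
intersect.

A \emph{conic matrix} is given by five independent linear forms
$x_1,\ldots,x_5$:
\begin{equation}\label{eq:C}
 C=x_1(e_{23}+e_{56})-x_2(e_{13}+e_{46})+x_3e_{12}+x_4e_{45}
   +x_5(e_{15}-e_{24}).
\end{equation}
Equivalently, $C=A(u,v,x_5\varepsilon)$, where
\[
 u=(x_1,x_2,x_3)^T,\qquad v=(x_1,x_2,x_4)^T,\qquad
 \varepsilon=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix}.
\]
Both kinds of matrix are singular, by~\eqref{eq:pf}. Differentiating
that identity at $C$ gives
\begin{equation}\label{eq:dC}
 d\Pf_C\bigl(A(u',v',N)\bigr)
 =u^TNv-N_{33}x_5^2+x_1x_5(v_2'-u_2')+x_2x_5(u_1'-v_1').
\end{equation}
Hence the fifteen partial derivatives of $\Pf$, evaluated at $C$, span
$\langle q_1,\ldots,q_{10}\rangle$. They are the $4\times4$ principal
Pfaffians up to sign. So $C$ has rank at most two exactly on the cone
over the conic~\eqref{eq:conic}.

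\begin{lemma}\label{lem:contained}
Both $\cB_1(V)$ and $\cB_2(V)$ are contained in $\overline{\cP(V)}$.
\end{lemma}

\begin{proof}
For $\cB_1(V)$ use~\eqref{eq:limit1}. For $\cB_2(V)$, take
\[
 u'=0,\qquad v'=(-y_9,y_5,0)^T,\qquad
 N=\begin{pmatrix}y_1&y_2&y_4\\0&y_6&y_8\\y_3&y_7&y_{10}\end{pmatrix}
\]
in~\eqref{eq:dC}. Then $\Pf\bigl(C+tA(0,v',N)\bigr)=tP_2+O(t^2)$. Both
identities survive any substitution of linear forms, and $\cP(V)$ is
closed under scalar multiplication.
\end{proof}

\section{Semistable singular matrices}\label{sec:classification}

A matrix $A\in\mathcal A$ is \emph{unstable} if zero lies in the
closure of its $\SL_6$-orbit, and \emph{semistable} otherwise. We use
three classical facts.
\begin{enumerate}
\item[(F1)] In a linear space of matrices of rank at most one, all
images lie in a fixed line or all kernels contain a fixed hyperplane.
In particular, a singular $2\times2$ matrix of linear forms acquires a
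zero row or column after constant row and column operations. A linear
space of decomposable two-forms has a common linear factor, or lies in
the exterior square of a three-dimensional space.
\item[(F2)] After constant row and column operations, a $3\times3$
matrix of linear forms with zero determinant has a $p\times q$ zero
submatrix with $p+q=4$, or equals $[u]$ with $u_1,u_2,u_3$
independent~\cite{Atk,EH}.
\item[(F3)] Every alternating three-form on $\C^6$ is equivalent to one
of the following~\cite{Gur}:
\[
 0,\quad e_{123},\quad e_{123}+e_{145},\quad
 e_{156}+e_{246}+e_{345},\quad e_{123}+e_{456}.
\]
\end{enumerate}

\subsection{Zero blocks}

A \emph{zero block of type $(a,b)$} for $A$ is a pair of subspaces
$K\subset K'\subset E$, of dimensions $a$ and $b$, with $A(K,K')=0$.

\begin{lemma}\label{lem:blocks}
A matrix with a zero block of type $(a,b)$, where $a+b\ge7$, is
unstable. A singular matrix with a zero block of type $(1,5)$ or
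$(2,4)$ is also unstable.
\end{lemma}

\begin{proof}
Choose a basis adapted to $K\subset K'$. Give its vectors the weights
$w_i=-1,0,1$ on $K$, $K'/K$, and $E/K'$, respectively. Every nonzero
entry $a_{ij}$ has $w_i+w_j\ge0$. If $a+b\ge7$, the mean weight
$\bar w=(6-a-b)/6$ is negative. The diagonal matrices with entries
$t^{6(w_i-\bar w)}$ lie in $\SL_6$ and send $A$ to zero as $t\to0$.

Now let $a+b=6$. Then $\Pf A=\pm\det B\cdot\Pf A'$, where $B$ is the
induced pairing between $K$ and $E/K'$, and $A'$ is the induced form on
$K'/K$. If $A$ is singular, one factor vanishes.

For type $(1,5)$, the equation $B=0$ gives a zero block of type
$(1,6)$. If $\Pf A'=0$, the values of $A'$ are decomposable. By (F1),
$A'$ has a common isotropic hyperplane or a common kernel vector. These
give zero blocks of types $(4,4)$ and $(2,5)$ for $A$.

For type $(2,4)$, the equation $A'=0$ gives type $(4,4)$. If
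$\det B=0$, then (F1) gives type $(1,6)$ or $(2,5)$. In all cases the
first assertion applies.
\end{proof}

\subsection{Linear kernel vectors}

\begin{lemma}\label{lem:kernel}
If $A$ is semistable and singular, there is a nonzero linear map
$k:V\to E$ with $A(x)k(x)=0$ for all $x\in V$.
\end{lemma}

\begin{proof}
If every $A(x)$ had rank at most two, (F1) would give a zero block of
type $(5,5)$ or $(3,6)$. So some $A(x^0)$ has rank four. Choose a basis
in which
\[
 A(x^0)=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad
 A=\begin{pmatrix}X&Y\\-Y^T&Z\end{pmatrix},
\]
with $J$ invertible of size four. The matrix $A+\lambda A(x^0)$ has
rank at most four for every $\lambda$. Its Schur complement therefore
vanishes:
\[
 Z+Y^T(X+\lambda J)^{-1}Y=0.
\]
Expanding in powers of $\lambda^{-1}$ gives
\begin{equation}\label{eq:schur}
 Z=0,\qquad Y^TJ^{-1}Y=0,\qquad Y^TJ^{-1}XJ^{-1}Y=0.
\end{equation}
Let $Y_1,Y_2$ be the columns of $Y$. Since $Z=0$,
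Lemma~\ref{lem:blocks} excludes each of the following:
\begin{enumerate}
\item[(a)] a nontrivial constant combination of $Y_1,Y_2$ takes its
values in a fixed line;
\item[(b)] $Y_1$ and $Y_2$ take their values in one fixed plane.
\end{enumerate}
Indeed, they give zero blocks of types $(1,5)$ and $(2,4)$.

We claim that the $2\times2$ minors of $Y$ have no common factor. They
are not all zero, by (F1) and (a). By~\eqref{eq:schur}, the columns of
$Y(x)$ thus span a Lagrangian plane for $J^{-1}$ when $x$ is general.
Suppose that $Y_1\wedge Y_2=h\eta$, with $h$ a form of positive degree.
Then $\eta$ has degree at most one, so its values span a linear space
of decomposable bivectors. By (F1), our planes contain a fixed line or
lie in a fixed hyperplane. As they are Lagrangian, in either case there
is a line $\ell$ such that they all lie between $\ell$ and
$\ell^\perp$. The images of $Y_1,Y_2$ in $\ell^\perp/\ell$ then form a
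singular $2\times2$ matrix of linear forms. By (F1), (a) or (b) holds.
This proves the claim.

Over the field $\C(V)$, the span of $Y_1,Y_2$ is its own orthogonal
complement. The last equation of~\eqref{eq:schur} therefore gives a
$2\times2$ matrix $\Phi$ over $\C(V)$ with
\[
 XJ^{-1}Y=Y\Phi.
\]
By Cramer's rule, every $2\times2$ minor of $Y$ clears the denominators
of $\Phi$. The claim shows that $\Phi$ is polynomial, and it is
homogeneous of degree one. Finally,
\[
 A\begin{pmatrix}J^{-1}Y\\-\Phi\end{pmatrix}=0.
\]
Either column is a nonzero linear kernel vector.
\end{proof}

For a three-form $T$ and a vector $k$, write $\iota_kT$ for the
two-form $T(k,\cdot,\cdot)$. For $K\subset E$, write
$K^0\subset E^*$ for its annihilator.

\begin{lemma}\label{lem:threeform}
Let $k:V\to E$ be linear with $A(x)k(x)=0$, and let $K$ be its image.
There is a constant three-form $T$ on $E$ such that
\begin{equation}\label{eq:threeform}
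 A=\iota_kT+A',\qquad A'\in\Lambda^2K^0\otimes V^*.
\end{equation}
\end{lemma}

\begin{proof}
Consider the trilinear form $(x,x',e)\mapsto A(x)(k(x'),e)$. It
vanishes when $x=x'$, so it is skew-symmetric in $x,x'$. It depends on
$x'$ only through $k(x')$, and hence on $x$ only through $k(x)$. It
therefore defines a form on $K\times K\times E$. On $K\times K\times K$
this form is also skew-symmetric in its last two arguments, so it is
alternating there. After choosing a complement of $K$, we can extend it
to an alternating form $T$ on $E$. By construction, $K$ lies in the
kernel of $A(x)-\iota_{k(x)}T$ for every $x$.
\end{proof}

\subsection{Normal forms}

\begin{proposition}\label{prop:normal}
Every semistable singular matrix is congruent to one of the following:
\begin{enumerate}
\item[\textup{(I)}] a split matrix;
\item[\textup{(II)}] a matrix $A(0,v,[u])$ with $u_1,u_2,u_3$ independent;
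\item[\textup{(III)}] a conic matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with three special situations.

\emph{Block-diagonal matrices.} Suppose $A=A(u,v,0)$. If the $u_i$ are
dependent, a congruence makes $u_3=0$. Then
$\langle E_1,E_2\rangle\subset\langle E_1,E_2,E_4,E_5,E_6\rangle$ is a
zero block of type $(2,5)$, which is impossible. The same holds for
$v$, so we are in case (I).

\emph{A zero block of type $(3,3)$.} In a suitable basis $A=A(0,v,M)$,
and $\det M=0$ by~\eqref{eq:pf}. A $p\times q$ zero submatrix of $M$
gives a zero block of type $(p,3+q)$ for $A$. This is impossible when
$p+q=4$, so (F2) gives case (II).

\emph{Contractions.} Suppose $A=\iota_kT$ for a linear map $k$ and a
constant three-form $T$. Put $T$ in one of the forms (F3). If
$T=e_{123}+e_{456}$, then $A$ is block diagonal. In the other cases
there is a three-dimensional space $H$ with $T(H,H,\cdot)=0$. One can
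take $\langle E_2,E_4,E_6\rangle$ for the first three forms and
$\langle E_1,E_2,E_3\rangle$ for the fourth. Then $A$ has a zero block
of type $(3,3)$.

In general, apply Lemmas~\ref{lem:kernel} and~\ref{lem:threeform}, and
distinguish the values of $\dim K$. Terms of $T$ lying in
$\Lambda^2K^0\wedge E^*$ may be discarded, since their contractions
with $k$ can be absorbed into $A'$.

If $\dim K=1$, there is a zero block of type $(1,6)$. If $K$ has a
basis $k_1,k_2$, the kernel of $T(k_1,k_2,\cdot)$ gives one of type
$(2,5)$. Neither is possible. If $\dim K\ge5$, then $\Lambda^2K^0=0$
and $A$ is a contraction.

Let $\dim K$ be three or four. If $T|_K=0$, then $A(K,K)=0$. This has
been treated when $\dim K=3$, and is impossible when $\dim K=4$.
Otherwise, choose $E_1,E_2,E_3\in K$ with $T(E_1,E_2,E_3)=1$. The space
\[
 H=\{e\in E:T(E_i,E_j,e)=0\text{ for }1\le i<j\le3\}
\]
is a complement of their span. We take $E_4,E_5,E_6$ to be a basis of
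$H$. If $\dim K=3$, we may assume $T=e_{123}$,
and~\eqref{eq:threeform} is block diagonal.

If $\dim K=4$, choose $E_6\in K\cap H$. Then
$K^0=\langle e_4,e_5\rangle$, and we may assume
\[
 T=e_{123}+\alpha\wedge e_{56}+\beta\wedge e_{46},\qquad
 \alpha,\beta\in\langle e_1,e_2,e_3\rangle.
\]
If $\alpha,\beta$ are dependent, a change of $E_4,E_5$ makes $\beta=0$.
Then $a_{45}$ is the only possible nonzero entry in row four. This is
a zero block of type $(1,5)$, which Lemma~\ref{lem:blocks} excludes.
So a change of $E_1,E_2,E_3$ of determinant one makes $\alpha=e_1$ and
$\beta=-e_2$. Write
\[
 k=x_1E_1+x_2E_2+x_3E_3+x_5E_6,\qquad A'=x_4e_{45}.
\]
Now~\eqref{eq:threeform} is exactly the expression~\eqref{eq:C}, and
$x_1,x_2,x_3,x_5$ are independent. If $x_4$ is independent of them, we
are in case (III). Otherwise $x_4=\mu(k)$ for some
$\mu\in\langle e_1,e_2,e_3,e_6\rangle$, and
$A=\iota_k(T+\mu\wedge e_{45})$ is a contraction.
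\end{proof}

\section{Leading coefficients}\label{sec:leading}

For a nonzero Laurent series $G(t)$ with coefficients in a vector
space, let $\ord G$ be its least exponent and $\lc G$ the corresponding
coefficient. If a closed cone contains $G(t)$ as a $\C((t))$-point,
then it contains $\lc G$.

\subsection{Reduction to two centers}

\begin{lemma}\label{lem:centers}
Let $F\in\overline{\cP(V)}\setminus\cP(V)$. Up to a nonzero scalar,
$F=\lc\Pf A(t)$ for some $A(t)\in\mathcal A[[t]]$ such that $A(0)$ is a
split matrix or a conic matrix.
\end{lemma}

\begin{proof}
By curve selection, $F=\lc\Pf A(t)$ for some
$A(t)\in\mathcal A((t))$. The coefficients of $\Pf A$ are
$\SL_6$-invariants, so $A(t)$ is semistable over $\C((t))$.

We use semistable reduction~\cite[Lemma~5.3]{Mum}. It says that, after
a substitution $t\mapsto t^m$, a semistable $\C((t))$-point of a
projective representation of a reductive group can be moved by a
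$\C((t))$-point of the group so that its specialization is semistable.
This operation, and the choice of a representative in
$\mathcal A[[t]]$, multiply $\Pf A(t)$ by a nonzero element of
$\C((t))$. We may therefore assume that $A(t)\in\mathcal A[[t]]$ and
that $A(0)$ is semistable. Since $F$ is not Pfaffian, $A(0)$ is
singular, and Proposition~\ref{prop:normal} applies.

It remains to remove case (II). Substitute $t^3$ for $t$, and apply
the congruence by $\operatorname{diag}(t^{-1}I_3,tI_3)$. This
multiplies the upper-left block by $t^{-2}$ and the lower-right block
by $t^2$. Both then vanish at $t=0$, and the Pfaffian is unchanged.
The new center is
\[
 \begin{pmatrix}0&[u]\\{}[u]&0\end{pmatrix}
 =\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes[u].
\]
The symmetric $2\times2$ factor is congruent to the identity. So the
center is congruent to the split matrix $A(u,u,0)$.
\end{proof}

For $A_0\in\mathcal A$, let $U\subset\Lambda^2E^*$ be the space of its
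values. The tangent space to its $\GL_6\times\GL(V)$-orbit is
\[
 \mathfrak t(A_0)=\{g^TA_0+A_0g:g\in\mathfrak{gl}_6\}+U\otimes V^*.
\]

\begin{lemma}\label{lem:slice}
Let $\mathcal N\subset\mathcal A$ be a linear subspace with
$\mathfrak t(A_0)+\mathcal N=\mathcal A$. Suppose
$A(t)\in\mathcal A[[t]]$ has $A(0)=A_0$ and $\Pf A(t)\ne0$. Then
\[
 \lc\Pf A(t)=\lc\Pf\bigl(A_0+N(t)\bigr)
 \quad\text{for some }N(t)\in t\,\mathcal N[[t]].
\]
\end{lemma}

\begin{proof}
The map $\GL_6\times\GL(V)\times\mathcal N\to\mathcal A$ given by
$(g,h,N)\mapsto(g,h)\cdot(A_0+N)$ has surjective differential at
$(1,1,0)$. It is smooth there, so $A(t)$ lifts to
$(g(t),h(t),N(t))$ with $g(0)=1$, $h(0)=1$, and $N(0)=0$. Such $g(t)$
and $h(t)$ do not change the leading coefficient of the Pfaffian.
\end{proof}

\subsection{Families centered at a conic matrix}

\begin{proposition}\label{prop:conic}
Let $A(0)=C$ be a conic matrix and $\Pf A(t)\ne0$. Then
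$\lc\Pf A(t)=\sum_iy_iq_i(x)$ for some linear forms
$y_1,\ldots,y_{10}$.
\end{proposition}

\begin{proof}
We prove that $\ker d\Pf_C=\mathfrak t(C)$. The inclusion $\supset$
holds because the Pfaffian vanishes on the orbit of $C$. Both spaces
contain $U\otimes V^*$, and we compare their dimensions modulo it.

\emph{The kernel.} By~\eqref{eq:dC}, the differential sends the
fifteen-dimensional space of constant matrices onto
$\langle q_1,\ldots,q_{10}\rangle$. Its kernel there contains $U$, which
has dimension five, so it equals $U$. Consequently
$\ker d\Pf_C/(U\otimes V^*)$ is the space of relations
$\sum_i\ell_iq_i=0$ with $\ell_i\in V^*$. Since the $q_i$ are
independent, such a relation involves only $x_1,\ldots,x_5$. The fifty
products $x_jq_i$ span the cubics on $\mathbb P^4$ that contain the
conic, a space of dimension $35-7=28$. There are thus $22$ independent
relations.

\emph{The tangent space.} Let $\mathfrak n\subset\mathfrak{gl}_6$ be
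the subalgebra preserving $U$. The quotient
$\mathfrak t(C)/(U\otimes V^*)$ has dimension $36-\dim\mathfrak n$, so
it suffices to prove $\dim\mathfrak n\le14$. The action of
$\mathfrak n$ on $U$ preserves the locus of rank at most two, which is
the cone over a smooth conic. Smooth conics in $\mathbb P^4$ form a
single orbit of dimension $6+5=11$. The image of $\mathfrak n$ in
$\mathfrak{gl}(U)$ therefore has dimension at most $25-11=14$.

We check that this action is faithful. Suppose that an endomorphism
$g$ of $E^*$, acting as a derivation, kills
\[
 e_{12},\qquad e_{45},\qquad e_{15}-e_{24},\qquad
 \omega_i=e_i\wedge e_3+e_{i+3}\wedge e_6\quad(i=1,2).
\]
The first two conditions say that $g$ preserves
$\langle e_1,e_2\rangle$ and $\langle e_4,e_5\rangle$, with trace zero
on each. The third says that it has the same matrix $\gamma$ in these
two bases. Put $H=\langle e_1,e_2,e_4,e_5\rangle$, and write
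$ge_3\equiv ce_3+c'e_6$ modulo $H$. The component of $g\omega_i$ in
$\langle e_1,e_2\rangle\wedge e_3$ is $(\gamma e_i+ce_i)\wedge e_3$.
So $\gamma$ is scalar, and hence zero. Now
\[
 e_i\wedge ge_3+e_{i+3}\wedge ge_6=0\qquad(i=1,2).
\]
These equations place $ge_3$ and $ge_6$ in
$\langle e_1,e_4\rangle\cap\langle e_2,e_5\rangle=0$. Thus $g=0$, and
$\ker d\Pf_C=\mathfrak t(C)$.

Apply Lemma~\ref{lem:slice} with $\mathcal N$ a complement of this
kernel. Then $N(t)\ne0$, and the terms of $\Pf(C+N(t))$ that are
nonlinear in $N(t)$ have order greater than $\ord N$. The leading
coefficient is therefore $d\Pf_C(\lc N)$, which is nonzero and has the
required form by~\eqref{eq:dC}.
\end{proof}

\subsection{Families centered at a split matrix}

Let $A_0=A(u,v,0)$ be split, and put
\[
 s=\dim\bigl(\langle u_1,u_2,u_3\rangle\cap\langle v_1,v_2,v_3\rangle\bigr).
\]
Block-diagonal congruences induce arbitrary invertible linear changes
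of $u$ and of $v$. So we may assume $u_i=v_i$ for $i\le s$. The forms
$u_1,u_2,u_3,v_{s+1},\ldots,v_3$ are then a basis of a space
$X\subset V^*$ of dimension $6-s$. Choose a complement $Z$, so that
$V^*=X\oplus Z$.

\begin{lemma}\label{lem:syzygies}
A $3\times3$ matrix $M$ of linear forms satisfies $u^TMv=0$ if and only
if
\[
 M=[u]B+B'[v]+L,
\]
where $B,B'$ are constant, and $L$ is skew-symmetric, has entries in
$Z$, and is zero outside its upper-left $s\times s$ block.
\end{lemma}

\begin{proof}
Each such matrix satisfies the equation. Conversely, the parts of $M$
with entries in $X$ and in $Z$ satisfy it separately. The products
$u_iv_j$ are monomials, and the only coincidences among them are
$u_iv_j=u_jv_i$ for $i,j\le s$. So the part with entries in $Z$ has
the form $L$.

For the part with entries in $X$ we count dimensions. The cubics
$u^TMv$ span all cubic monomials in our basis of $X$, except those
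involving only the $u_i$ with $i>s$ and those involving only the $v_j$
with $j>s$. This gives the following table.
\begin{center}
\begin{tabular}{lrrrr}
\toprule
$s$&0&1&2&3\\
\midrule
Matrices with entries in $X$&54&45&36&27\\
Cubics $u^TMv$&36&27&18&10\\
Solutions of $u^TMv=0$&18&18&18&17\\
\bottomrule
\end{tabular}
\end{center}
Suppose $[u]B+B'[v]=0$. Multiplying by $v$ gives $[u]Bv=0$, so
$Bv=\lambda u$ for a constant $\lambda$. If $s\le2$, this forces
$\lambda=0$, and then $B=B'=0$. If $s=3$, it forces
$B=\lambda I=-B'$. The matrices $[u]B+B'[v]$ thus form a space of
dimension $18$ for $s\le2$ and $17$ for $s=3$. They are all the
solutions.
\end{proof}

\begin{proposition}\label{prop:split}
Let $A(0)=A_0$ be split, let $\Pf A(t)\ne0$, and put $F=\lc\Pf A(t)$.
Then $F\in\cB_1(V)$. If $s=0$, then $F=u^TMv$ for a matrix $M$ of
linear forms. If $s\ge1$, then $\Sing F$ has codimension at most five.
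\end{proposition}

\begin{proof}
\emph{Step 1: a transverse space.} Among $3\times3$ matrices of linear
forms, choose a complement $\mathcal M$ of the kernel of
$M\mapsto u^TMv$. Let $\mathcal N$ consist of the matrices
$A(0,w,M+L)$ in which $M\in\mathcal M$, the matrix $L$ is as in
Lemma~\ref{lem:syzygies}, and
\[
 w_i\in Z\quad(i\le s),\qquad w_i=0\quad(i>s).
\]
We verify that $\mathfrak t(A_0)+\mathcal N=\mathcal A$.

The off-diagonal blocks of $\mathfrak{gl}_6$ contribute all matrices
$A(0,0,[u]B+B'[v])$. By Lemma~\ref{lem:syzygies}, the sum therefore
contains every $A(0,0,M)$. Changes of variables contribute all
$A(u',v',0)$ with $u_i'=v_i'$ for $i\le s$. It remains to obtain
arbitrary differences $v_i'-u_i'\in V^*$ for $i\le s$. The diagonal
blocks of $\mathfrak{gl}_6$ contribute $A(Bu,B'v,0)$ for arbitrary
constant $B,B'$, and hence all differences in $X$. The vectors $w$
supply those in $Z$.

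\emph{Step 2: the determinant has higher order.} By
Lemma~\ref{lem:slice}, we may assume that
\[
 A(t)=A(u,\,v+w,\,M+L),
\]
where $u,v$ do not depend on $t$, and $w,M,L$ are power series with
zero constant term and coefficients in the spaces above. Since
$u^TLv=0$, identity~\eqref{eq:pf} becomes
\begin{equation}\label{eq:expansion}
 \Pf A(t)=G+u^TMw-\det(M+L),\qquad G=u^TMv+u^TLw.
\end{equation}
The matrix $L$ is skew-symmetric of size three, so $\det L=0$. If
$M=0$, the last two terms of~\eqref{eq:expansion} vanish. If $M\ne0$,
they have order greater than $\ord M$, since each is a sum of products
of an entry of $M$ with a series of positive order.

On the other hand, $u^TMv$ has order exactly $\ord M$, by the choice
of $\mathcal M$. Its monomials have degree at least two in $X$, while
those of $u^TLw$ have degree exactly one in $X$. The two summands of
$G$ cannot cancel, so $\ord G\le\ord M$. Whether or not $M$ is zero,
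we conclude that
\[
 F=\lc G=\lc\bigl(G+u^TMw\bigr)=\lc\bigl(u^T(M+L)(v+w)\bigr).
\]
The last series is a $\C((t))$-point of $\cB_1(V)$. Hence
$F\in\cB_1(V)$.

\emph{Step 3: singularities.} If $s=0$, then $w=0$ and $L=0$, so
$F=u^T(\lc M)v$. Let $s\ge1$. Over $\C((t))$, the cubic $G$ is
singular wherever $Lw$ and all forms in $X$ vanish. The equations
$Lw=0$ have codimension at most $s-1$. For $s=1$ they are empty. For
$s=2$ they follow from $L_{12}=0$. For $s=3$ they are the maximal
minors of a $3\times2$ matrix of linear forms. So $\Sing G$ has
codimension at most $(6-s)+(s-1)=5$. The cubics with this property
form a closed cone, which therefore contains $F$.
\end{proof}

\subsection{The closure}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Lemma~\ref{lem:contained} gives one inclusion. Conversely, let $F$ be
a limit that is not Pfaffian. By Lemma~\ref{lem:centers}, it comes from
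a family centered at a split matrix or a conic matrix.
Propositions~\ref{prop:split} and~\ref{prop:conic} place it in
$\cB_1(V)$ or $\cB_2(V)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mild}]
Suppose that $F$ is not Pfaffian, and apply Lemma~\ref{lem:centers}. A
conic center would make $F$ singular along $x_1=\cdots=x_5=0$, by
Proposition~\ref{prop:conic}. So the center is split.
Proposition~\ref{prop:split} then forces $s=0$ and gives the stated
expression.
\end{proof}

\section{The component count}\label{sec:count}

Let $\dim V=15$. For $i=0,1,2$, write $\cB_i$ for the closure of
$\GL_{15}\cdot P_i$. This agrees with $\cB_i(V)$ when $i=1,2$. The
singular locus of $\Pf$ is the cone of decomposable two-forms. Its
stabilizer preserves this cone, and has as identity component the image
of $\SL_6$. Thus $\dim\Orb=225-35=190$.

\subsection{Orbit dimensions}

We recover the variables of the central matrix from the singular locus
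of the limit. The same device is used for determinant boundaries
in~\cite{She}.

\begin{lemma}\label{lem:dimension}
The varieties $\cB_1$ and $\cB_2$ are distinct, and both have dimension
$189$.
\end{lemma}

\begin{proof}
The singular locus of $P_1$ is given by $uv^T=0$, $Mv=0$, and $u^TM=0$.
It is the union of the linear space $\{u=v=0\}$ and the closures of
\[
 \{u=0,\ v\ne0,\ Mv=0\},\qquad \{v=0,\ u\ne0,\ u^TM=0\}.
\]
All three are irreducible of dimension nine, and only the first is
linear. So $P_1$ determines the space $\{u=v=0\}$. Its derivatives
along this space span the quadrics $u_iv_j$. They determine the
unordered pair of spaces $\langle u_1,u_2,u_3\rangle$ and
$\langle v_1,v_2,v_3\rangle$.

Pairs of independent three-dimensional subspaces of $V^*$ form a
family of dimension $2\cdot3\cdot12=72$. For a fixed pair, the cubics
$u^TMv$, with $M$ an arbitrary matrix of linear forms, form a vector
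space of dimension $36+9\cdot9=117$. A general member is equivalent to
$P_1$, and we have just seen that it determines the pair. Hence
$\dim\cB_1=72+117=189$.

The singular locus of $P_2$ is given by $q_i(x)=0$ for all $i$ and
$\sum_iy_i\,dq_i(x)=0$. It contains the ten-dimensional linear space
$\{x=0\}$. At a nonzero point of the cone over the conic, the
differentials $dq_i$ span a space of dimension three. The rest of the
singular locus therefore has dimension $2+7=9$. So $P_2$ determines
$\{x=0\}$. Its derivatives along this space are the quadrics through
the conic, and they determine the conic.

The choice of $\langle x_1,\ldots,x_5\rangle\subset V^*$ has $50$
parameters, and the choice of a smooth conic has $11$. For fixed
choices, the cubics $\sum_iy_iq_i$ with arbitrary $y_i\in V^*$ form a
vector space of dimension $28+10\cdot10=128$. A general member is
equivalent to $P_2$. Hence $\dim\cB_2=50+11+128=189$.

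Finally, every member of $\cB_2$ has a singular locus of dimension at
least ten. Since $\dim\Sing P_1=9$, the two varieties are distinct.
\end{proof}

\subsection{The three components}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The members of $\cP(V)$ are the cubics $\Pf\circ h$, with $h$ a linear
map from $V$ to $\Lambda^2E^*$. The invertible maps give $\Orb$. The
others form an irreducible variety, and the image of a general one is
a general hyperplane. General hyperplanes are defined by nondegenerate
bivectors, so they are equivalent under $\GL_6$. Thus the closure of
the set of cubics $\Pf\circ h$ with $h$ noninvertible is $\cB_0$.
Theorem~\ref{thm:closure} now gives
\begin{equation}\label{eq:union}
 \overline\Orb=\Orb\cup\cB_0\cup\cB_1\cup\cB_2.
\end{equation}

Two closed conditions separate these sets. First, every member of
$\cB_0$ has linearly dependent partial derivatives. The partial
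derivatives of $\Pf$ and of $P_1$ are independent, by inspection. So
are those of $P_2$. Indeed, if a constant direction $(\xi,\eta)$ kills
$P_2$, then $\partial_\xi q_i=0$ for all $i$. Applied to the quadrics
$x_1x_j$, this gives $\xi=0$. Independence of the $q_i$ then gives
$\eta=0$. Hence none of $\Pf,P_1,P_2$ lies in $\cB_0$.

Second, every member of $\cB_1\cup\cB_2$ is singular along a linear
space of dimension nine. By (F1), a linear space of decomposable
two-forms on $\C^6$ has dimension at most five. So
$\Pf\notin\cB_1\cup\cB_2$. For $P_0$, consider a singular point of the
restriction of $\Pf$ to its hyperplane. The Pfaffian vanishes there,
so its gradient, viewed as a skew-symmetric matrix, has rank at most
two. The gradient is also a multiple of the nondegenerate bivector
defining the hyperplane. It is therefore zero, and the point is
decomposable. Allowing for the unused variable, a linear space in
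$\Sing P_0$ has dimension at most six. So
$P_0\notin\cB_1\cup\cB_2$.

The three invariant sets $\cB_i$ thus miss $\Orb$,
and~\eqref{eq:union} becomes
\[
 \partial\Orb=\cB_0\cup\cB_1\cup\cB_2.
\]
They are irreducible. By the two conditions above and
Lemma~\ref{lem:dimension}, none contains another. They are therefore
exactly the irreducible components.

It remains to find the dimension of $\cB_0$. The stabilizer of $\Pf$
is reductive, so $\Orb$ is affine. The complement of a dense affine
open set has pure codimension one. Hence $\dim\cB_0=189$.
\end{proof}

\section{Open questions}\label{sec:questions}

The $3\times3$ determinant and the $6\times6$ Pfaffian are the norms of
the Jordan algebras of $3\times3$ Hermitian matrices over the
complexified composition algebras of dimensions two and four. The last
cubic in this series is the Cartan cubic in $27$ variables, attached to
the octonions. We do not know the components of its boundary. The
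proof of Lemma~\ref{lem:kernel} lets the matrix $\Phi$ act on the
right of $Y$, and we know no substitute for this action in the
octonionic case.

Theorem~\ref{thm:closure} does not decide which members of
$\cB_1(V)\cup\cB_2(V)$ are themselves Pfaffian. In fifteen variables,
none with independent partial derivatives is. A criterion valid in
every number of variables would describe $\cP(V)$ exactly as a
constructible set.

Finally, the proof of Proposition~\ref{prop:normal} relies on the
finite list of three-forms on $\C^6$ and on kernel vectors of degree
one. In size eight, kernel vectors can have higher degree. Our method
does not determine the boundary of the $8\times8$ Pfaffian.

\end{document}
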